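\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorems \ref{baer} and \ref{spectrum}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}(\K)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\too}{\rightsquigarrow}
\newcommand{\ntoo}{\not\rightsquigarrow}

\title{Superstability, noetherian categories and Mal'cev operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
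We consider abstract elementary classes, in arbitrary languages, that have finite products and in which homomorphisms can be transferred along embeddings. We prove that such a class is superstable if and only if it is noetherian and its injective objects carry a Mal'cev operation that is a homomorphism. Neither additivity nor tameness is assumed, and the injective objects are constructed from the uniqueness of limit models. This answers, for classes with products, a problem of Mazari-Armida and Rosick\'y.

If the class has arbitrary powers, the Mal'cev condition alone is equivalent to stability. It yields a Baer-like criterion, and the injective objects determine the stability spectrum above $2^{\LS}$ in ZFC. These results apply to every locally finitely presentable category with its pure monomorphisms.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{AMS 2020 Subject Classification: Primary: 03C48. Secondary: 03C45, 08B30, 18C35, 18G05.}}

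\tableofcontents

\section{Introduction}

By the Bass--Papp theorem, a ring is left noetherian exactly when unions of chains of injective left modules are injective. Mazari-Armida \cite{maz} found that this is also a model-theoretic dividing line: it holds exactly when the abstract elementary class (AEC) of modules with embeddings is \emph{superstable}, i.e., has unique limit models in all large cardinals.

Mazari-Armida and Rosick\'y \cite[5.11]{mr} extended this to many classes of modules. In \cite[\S 5.5]{mr} they gave an axiomatic version, for tame stable classes of modules whose sufficiently saturated models are injective, and they closed by asking how far the equivalence extends. The non-additive cases we know of concern acts over a monoid, with embeddings \cite{acts} and with pure embeddings \cite{fhm}. In the second case a new phenomenon appears: the monoid must satisfy both a chain condition and a linearity condition.

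We answer the question for classes with products, in any language. Our \emph{standing assumption} is that graphs of homomorphisms give embeddings into products and that homomorphisms can be transferred along embeddings (Hypothesis \ref{hyp}). It covers all the classes above, every locally finitely presentable category with its pure monomorphisms, and every variety with amalgamation and congruence extension.

Call an AEC \emph{noetherian} if it has enough injectives and unions of chains of injectives are injective. Call it \emph{normal} if for every model $N$ there is a homomorphism $m$ from $N^3$ to an extension of $N$ with
\[ m(u,v,v)=m(v,v,u)=u. \]
Both conditions are purely algebraic. For modules the second is automatic, as $m(x,y,z)=x-y+z$ works.

\begin{thmA}
Under the standing assumption, the following are equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ is noetherian and $\lambda$-stable for arbitrarily large $\lambda$.
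\item $\K$ is noetherian and normal.
\item $\K$ has enough injectives and is $\lambda$-stable for all large $\lambda$.
\end{enumerate}
\end{thmA}

Each ingredient is needed. Transferability follows from having enough injectives, and Examples \ref{apex} and \ref{noprod} show that neither normality nor products can be dropped. Equivalences between definitions of superstability were known for tame classes \cite{gv,vas}. We assume no tameness and use no independence relation.

The main difficulty is that (1) does not mention homomorphisms, and it is not clear that a single injective model exists. We construct one in a cardinal of countable cofinality. There, counting types over a Boolean power makes up for the missing compactness (Lemma \ref{omega}).

With infinite powers we can also treat strictly stable classes.

\begin{thmB}
Assume in addition that $\K$ is closed under arbitrary powers, and let $\theta=2^{\LS}$. Then $\K$ is stable in some cardinal if and only if it is normal. In that case:
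\begin{enumerate}
\item There are enough injectives, and injectivity can be tested on embeddings between models of cardinality at most $\theta$.
\item For $\lambda\geq\theta$, $\K$ is $\lambda$-stable if and only if $\lambda^{<\kappa}=\lambda$, where $\kappa$ is the least regular cardinal such that unions of $\kappa$-chains of injectives are injective.
\end{enumerate}
\end{thmB}

Part (1) is a non-additive counterpart of \cite[4.8]{mr}, with a larger bound. Part (2) has the form of Eklof's theorem for modules \cite{ek} and of Shelah's first-order spectrum theorem. For acts with pure embeddings, a spectrum theorem is proved in \cite{fhm} under set-theoretic assumptions. We do not know whether (1) holds for strictly stable classes that have only finite products (Question \ref{q}).

Several ideas are borrowed. The link between stability, products and normality of positive primitive formulas goes back to Palyutin \cite{pal}, and the use of Boolean powers to produce orders to Baldwin and McKenzie \cite{bm}. The correspondence between Mal'cev operations and rectangular relations is classical, as is the derivation of amalgamation from transferability (see \cite{kmpt}). The trees of types follow Shelah. The proof of Theorem \ref{baer} is modelled on the proof that saturated modules are pure injective \cite{prest}.

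Section 2 sets up the framework and Section 3 studies normality. Section 4 contains the Baer-like criterion and the spectrum. Section 5, which depends on Section 4 only in its application to varieties, proves the main equivalence and shows that it is sharp.

\section{Basic results and preliminaries}

\subsection{Main framework}
Throughout, $\K=(K,\leq)$ is an AEC in a finitary, possibly many-sorted, language $L$, and $\LS\geq |L|+\aleph_0$. A \emph{model} is a member of $K$, a \emph{homomorphism} is an $L$-homomorphism between models, and an \emph{embedding} is a $\K$-embedding. The words \emph{submodel}, \emph{extension} and \emph{chain} refer to $\leq$. Chains are well ordered.

\begin{hypothesis}\label{hyp}
$\K$ has no maximal models and satisfies:
\begin{enumerate}
\item (Graphs) If $f:A\to B$ is an embedding and $g:A\to C$ is a homomorphism, then $B\times C$ is a model and $(f,g):A\to B\times C$ is an embedding.
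\item (Transferability) If $A\leq B$ and $g:A\to C$ is a homomorphism, then $g$ extends to a homomorphism $B\to C'$ for some $C'\geq C$.
\end{enumerate}
\end{hypothesis}

\emph{This hypothesis is assumed in all results below.} In (2) we can take $|C'|\leq|B|+|C|+\LS$.

\begin{defin}
A model $E$ is \emph{injective} if every homomorphism $A\to E$ extends to $B$ whenever $A\leq B$. For $\lambda>\LS$, it is \emph{$\lambda$-injective} if this holds whenever $|B|<\lambda$. The class $\K$ has \emph{enough injectives} if every model has an injective extension. It satisfies a \emph{Baer-like criterion} if, in addition, there is $\chi$ such that every $\chi$-injective model is injective.
\end{defin}

Injectivity and $\lambda$-injectivity pass to retracts and products, whenever these are models.

\begin{example}\label{ex}
Conditions (1) and (2) hold in the following cases.
\begin{enumerate}
\item The classes of modules in \cite[2.1]{mr} and \cite[\S5.5]{mr}. The map $(f,g)$ is a split monomorphism followed by $f\oplus\mathrm{id}$, and these classes have enough injectives.
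\item A locally finitely presentable category with its pure monomorphisms. It is the category of models of a limit theory \cite[5.9]{ar}, and pure monomorphisms are stable under pushouts \cite[Proposition 15]{ar2}.
\item A universal Horn class with the substructure relation, provided it has transferability. For a variety this means amalgamation and congruence extension \cite{kmpt}.
\end{enumerate}
\end{example}

\begin{remark}\label{max}
Excluding maximal models costs nothing. Suppose only (1) and (2). By the diagonal embedding, a maximal model has at most one element of each sort. Amalgamation holds (Lemma \ref{basic}), so the models with a maximal extension form a class of small models closed under submodels and extensions. The injective ones among them are exactly the maximal ones. Discarding this class therefore changes none of the properties we study.
\end{remark}

Let $N$ be a model and $\B$ a Boolean algebra of subsets of a nonempty set $X$. The \emph{Boolean power} $N[\B]$ is the substructure of $N^X$ consisting of the functions with finite range and fibres in $\B$. It is a directed union of finite powers of $N$, and the transition maps are embeddings by (1). So it is a model, and $N[\B]\leq N[\B']$ if $\B\subseteq\B'$. Evaluation at a point of $X$ is a homomorphism to $N$.

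\subsection{Comparing tuples}
Tuples may be infinite, and $ab$ denotes concatenation. A set or model used as a tuple is understood with a fixed enumeration. For tuples $a$ in $A$ and $b$ in $B$, write
\[ a\too b \]
if some homomorphism from $A$ to an extension of $B$ sends $a$ to $b$. By transferability, $\too$ is transitive, and it does not change if $A$ or $B$ is replaced by an extension or by a submodel containing the tuple. Write $a\equiv b$ if $a\too b$ and $b\too a$.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item $a\equiv b$ if and only if there are embeddings of $A$ and $B$ into a common model that identify $a$ with $b$. Hence $\K$ has amalgamation, and $a,b$ have the same Galois type over a model $M$ if and only if $aM\equiv bM$.
\item If $B$ is $\lambda$-injective, $|A|<\lambda$ and $a\too b$, then a homomorphism $A\to B$ sends $a$ to $b$.
\item If $E$ is a retract of each of its extensions of cardinality at most $|E|+\LS$, then $E$ is injective.
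\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h:A\to B'\geq B$ and $h':B\to A'\geq A$ witness $a\equiv b$. The maps $x\mapsto(x,hx)$ and $y\mapsto(h'y,y)$ embed $A$ and $B$ into $A'\times B'$ and identify $a$ with $b$. The converse is clear. For amalgamation, let $a=b$ enumerate a common submodel and use transferability.

(2) Let $h:A\to B'\geq B$ be a witness. Choose $B_0\leq B$ containing $b$, and $B_1\leq B'$ containing $B_0\cup h[A]$, both of cardinality less than $\lambda$. Extend the inclusion $B_0\to B$ to $B_1$ and compose with $h$.

(3) By transferability it suffices to show that every $N\geq E$ retracts onto $E$. We use induction on $|N|>|E|+\LS$. Write $N$ as the union of a continuous chain of smaller models $N_i$ with $N_0=E$. A retraction $N_i\to E$ extends to a homomorphism $N_{i+1}\to E'$ with $E\leq E'$ and $|E'|<|N|$, and $E'$ retracts onto $E$. So we can build an increasing continuous sequence of retractions.
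\end{proof}

By the L\"owenheim--Skolem axiom, tuples of length $\mu$ fall into at most $2^{\mu+\LS}$ classes under $\equiv$.

\subsection{Abstract elementary classes}
We refer to \cite{bal,sh} for background. \emph{Type} means Galois type of a single element. Let $\lambda\geq\LS$. The class $\K$ is \emph{$\lambda$-stable} if there are at most $\lambda$ types over each model of cardinality at most $\lambda$.

An extension $N\geq M$ of cardinality $\lambda$ is \emph{universal over} $M$ if every extension of $M$ of cardinality at most $\lambda$ embeds in $N$ over $M$. By amalgamation, $N$ is then universal over every submodel of $M$. For a limit ordinal $\delta<\lambda^+$, a \emph{$(\lambda,\delta)$-limit model over} $M_0$ is the union of a continuous chain $(M_i)_{i<\delta}$ of models of cardinality $\lambda$ in which each $M_{i+1}$ is universal over $M_i$. We say \emph{$\lambda$-limit model} if $\delta$ is not specified. A model $M$ with $|M|>\LS$ is \emph{saturated} if it realizes all types over its submodels of smaller cardinality.

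\begin{fact}[{\cite[II.1.14, II.1.16]{sh}}]\label{std}
The following hold in any AEC with amalgamation and no maximal models.
\begin{enumerate}
\item Let $(M_i)_{i\leq\lambda}$ be a continuous chain of models of cardinality $\lambda$ such that $M_{i+1}$ realizes all types over $M_i$. Then $M_\lambda$ is universal over $M_0$. Hence $\K$ is $\lambda$-stable if and only if there is a universal model over each model of cardinality $\lambda$.
\item Two saturated models of the same cardinality with a common submodel are isomorphic.
\end{enumerate}
\end{fact}

If $\delta>\LS$ is regular, then a $(\lambda,\delta)$-limit model is $\delta$-injective. Indeed, the image of a model of cardinality less than $\delta$ lies in some $M_i$, and we apply transferability and the universality of $M_{i+1}$.

\begin{defin}
$\K$ is \emph{superstable} if, for all large $\lambda$ and every model $M$ of cardinality $\lambda$, there is a $\lambda$-limit model over $M$ and any two such are isomorphic.
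\end{defin}

Under joint embedding this is the definition used in \cite{mr}. A superstable class is $\lambda$-stable for all large $\lambda$.

\section{Normal classes}

\subsection{Preliminaries}
We use the following \emph{rectangle rule}, in which $a,a',b,b'$ are tuples in one model and $p$ is a tuple in any model:
\begin{equation}\tag{R}\label{R}
\text{if } p\too ab,\quad p\too a'b \quad\text{and}\quad p\too a'b',\quad\text{then } p\too ab'.
\end{equation}

\begin{defin}
$\K$ is \emph{normal} if for every model $N$ there are $N'\geq N$ and a homomorphism $m:N^3\to N'$ such that $m(u,v,v)=m(v,v,u)=u$ for all $u,v\in N$ of the same sort. It is \emph{$1$-normal} if \eqref{R} holds whenever $a$ and $a'$ are single elements.
\end{defin}

\begin{lemma}
$\K$ is normal if and only if \eqref{R} holds for all tuples.
\end{lemma}
\begin{proof}
$\Rightarrow$: By amalgamation, the premises are witnessed by homomorphisms $h_1,h_2,h_3$ into one model $N$. Then $m\circ(h_1,h_2,h_3)$ witnesses the conclusion.

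$\Leftarrow$: Let $(a_i,a_i')_i$ and $(b_i,b'_i)_i$ both list all pairs of elements of $N$ of the same sort. Let $p$ be the tuple in $N^3$ that lists the triples $(a_i,a'_i,a'_i)$ and then the triples $(b_i,b_i,b'_i)$. The three projections witness the premises of \eqref{R}, and a witness for its conclusion is the required $m$.
\end{proof}

\subsection{Main results}

\begin{lemma}\label{order}
Suppose that homomorphisms $h_1,h_2,h_3:P\to N$ send $p$ to $ab$, $a'b$, $a'b'$ respectively, and that $p\ntoo ab'$. Let $\mu$ be the cardinality of the length of $a$. If $\lambda\geq|N|+\LS$ and $\lambda^\mu=\lambda$, then $\K$ is not $\lambda$-stable.

Consequently, $\K$ is $1$-normal if it is stable in arbitrarily large cardinals, and normal if it is stable in all large cardinals.
\end{lemma}
\begin{proof}
Let $\sigma$ be least with $2^\sigma>\lambda$. Order $J=2^\sigma$ lexicographically and let $I$ be the set of eventually zero sequences. Then $|I|\leq\lambda$, and between any two elements of $J\setminus I$ there is an element of $I$. Let $\B$ be generated by the sets $\{t\in J:t<i\}$ for $i\in I$. Put $M=N[\B]$, so that $|M|\leq\lambda$ and $M\leq N[\mathcal P(J)]$.

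For $i\in I$ let $y_i$ be the tuple in $M$ with value $b$ at each $t<i$ and $b'$ elsewhere. For $c\in J\setminus I$ let $x_c$ be the tuple in $N[\mathcal P(J)]$ with value $a$ at each $t<c$ and $a'$ elsewhere. If $c<i$, then using $h_1,h_2,h_3$ on three consecutive intervals gives $p\too x_cy_i$. If $i<c$, then evaluation at $i$ sends $x_cy_i$ to $ab'$, so $p\ntoo x_cy_i$.

Thus the $2^\sigma$ tuples $x_cM$ are pairwise inequivalent. If $\K$ were $\lambda$-stable, each $x_c$ would have a copy over $M$ in one universal extension of cardinality $\lambda$. But that model has only $\lambda^\mu=\lambda$ tuples of this length.
\end{proof}

The next lemma takes the place of stationarity.

\begin{lemma}\label{transfer}
Assume $\K$ is $1$-normal. Let $a,a',e$ be elements and $b$ a tuple of a model $N$. If $ab\too eb$ and $ae\too a'e$, then $ab\too a'b$.

In particular, if $ab\too eb$, $a'b\too eb$ and $ae\equiv a'e$, then $ab\equiv a'b$.
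\end{lemma}
\begin{proof}
Let $g:N\to N'\geq N$ send $ae$ to $a'e$. Then $ab\too a'g(b)$ and $ab\too eb\too e\,g(b)$. Together with $ab\too eb$, rule \eqref{R} gives $ab\too a'b$.
\end{proof}

We also need a supply of independent copies of a model.

\begin{lemma}\label{copies}
Let $D\leq Q$, let $r:Q\to D$ be a retraction, and let $\nu$ be an infinite cardinal. There are $P\geq D$ with $|P|\leq|Q|+\nu$, embeddings $k_\alpha:Q\to P$ over $D$, and endomorphisms $s_\alpha$ of $P$, for $\alpha<\nu$, such that:
\begin{enumerate}
\item $s_\alpha k_\alpha=r$, and $s_\beta k_\alpha=k_\alpha$ for $\beta\neq\alpha$.
\item Each element of $P$ is fixed by all but finitely many $s_\alpha$.
\item If $D,Q$ are injective and unions of chains of injectives are injective, then $P$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ consist of the $(d,(q_\alpha)_{\alpha<\nu})\in D\times Q^\nu$ with $q_\alpha=d$ for all but finitely many $\alpha$. Let $P_\gamma$ consist of those with $q_\alpha=d$ for all $\alpha\geq\gamma$, and identify $D$ with $P_0$. Then $P_{\gamma+1}\cong P_\gamma\times Q$, and the inclusion of $P_\gamma$ is the graph of a homomorphism. So the $P_\gamma$ form a continuous chain of models with union $P$, and (3) follows by induction.

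Let $k_\alpha(q)$ have $q$ in coordinate $\alpha$ and $r(q)$ in all other coordinates. As a map into $P_\alpha\times Q$ this is $(r,\mathrm{id})$, so it is an embedding. Let $s_\alpha$ replace $q_\alpha$ by $d$.
\end{proof}

\section{Baer-like criterion and the stability spectrum}

In this section only, we assume that $N^X$ is a model for every model $N$ and nonempty set $X$. This holds in Example \ref{ex}(2) and (3). Put $\theta=2^{\LS}$.

For a limit ordinal $\delta$, let $N^{(\delta)}$ be the set of eventually constant sequences in $N^\delta$. The sequences that are constant from a given index on form a power of $N$, which is a submodel of $N^\delta$ by Hypothesis \ref{hyp}(1). So $N^{(\delta)}\leq N^\delta$ is the union of a $\delta$-chain of powers of $N$.

\subsection{Baer-like criterion}

\begin{lemma}\label{local}\
\begin{enumerate}
\item $a\too b$ if and only if this holds for all corresponding finite subtuples.
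\item A model $E$ is injective if and only if for each element $a$ of an extension of $E$ there is $e\in E$ with $aE\too eE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the length $\delta$, which we may take to be an infinite cardinal. Let $a$ be in $A$ and $b$ in $B$. By induction and amalgamation, there are $Q\geq B$ and homomorphisms $h_i:A\to Q$, for $i<\delta$, with $h_i(a_j)=b_j$ for $j<i$. The homomorphism $(h_i)_i:A\to Q^\delta$ sends $a_j$ to a sequence with eventual value $b_j$. Extend the eventual value homomorphism $Q^{(\delta)}\to Q$ to $Q^\delta$ by transferability, and compose.

(2) The forward direction is clear. Conversely, let $E\leq N=\{c_i:i<\gamma\}$. We choose $e_i\in E$ such that $(c_i)_{i<\alpha}E\too(e_i)_{i<\alpha}E$ for all $\alpha\leq\gamma$. Given a witness $h$ at stage $\alpha$, choose $e_\alpha$ with $h(c_\alpha)E\too e_\alpha E$. At limit stages use (1). The final witness is a retraction $N\to E$, so Lemma \ref{basic}(3) applies.
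\end{proof}

\begin{theorem}\label{baer}
If $\K$ is stable in some cardinal, then it is normal. If $\K$ is normal, then it has enough injectives and every $\theta^+$-injective model is injective.
\end{theorem}
\begin{proof}
By Lemma \ref{local}(1), if \eqref{R} fails then it fails for finite tuples, and so in models of cardinality at most $\LS$. Lemma \ref{order} gives the first assertion.

Assume that $\K$ is normal and $E$ is $\theta^+$-injective. Let $a$ be an element of an extension of $E$. The tuples $ab$, for $b$ a finite tuple in $E$, fall into at most $\theta$ classes under $\equiv$. Choose $E_0\leq E$ of cardinality at most $\theta$ such that every class has a representative $ab^*$ with $b^*$ in $E_0$. By $\theta^+$-injectivity there is $e\in E$ with $aE_0\too eE_0$.

If $ab\equiv ab^*$ with $b^*$ in $E_0$, then $ab\too eb^*$, $ab\too ab^*$ and $ab\too ab$. So $ab\too eb$ by \eqref{R}. By Lemma \ref{local}, $aE\too eE$ and $E$ is injective.

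Finally, every model has a $\theta^+$-injective extension. Take the union of a $\theta^+$-chain in which each step solves, by transferability, all extension problems of cardinality at most $\theta$ for the previous model.
\end{proof}

\subsection{The stability spectrum}
Assume that $\K$ is normal. Let $\kappa$ be the least regular cardinal such that the union of every $\kappa$-chain of injectives is injective. By Theorem \ref{baer}, $\kappa\leq\theta^+$.

A \emph{forking sequence} of length $\delta$ consists of a model $N$, an element $a\in N$, and finite tuples $b_i$ in $N$ and endomorphisms $g_i$ of $N$, for $i<\delta$, such that
\[ g_i(b_j)=b_j \text{ for } j<i, \qquad ab_i\ntoo g_i(a)b_i. \]

\begin{lemma}\label{fork}
Let $\delta$ be regular. There is a forking sequence of length $\delta$ if and only if some $\delta$-chain of injectives has a non-injective union.
\end{lemma}
\begin{proof}
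$\Rightarrow$: We may assume that $N$ is injective. Then $N^{(\delta)}$ is the union of a $\delta$-chain of injectives. Suppose there is a retraction $\rho:N^\delta\to N^{(\delta)}$. Let $G=(g_i)_i:N\to N^\delta$, and note that $\rho$ fixes each $G(b_j)$. Let $c$ be the eventual value of $\rho G(a)$, and fix $i$ with $\rho G(a)(i)=c$. Evaluating $\rho G$ at $i$ and at a large index gives $ab_i\too c\,g_i(b_i)$ and $ab_i\too cb_i$. Also $ab_i\too g_i(a)g_i(b_i)$. So \eqref{R} gives $ab_i\too g_i(a)b_i$, a contradiction.

$\Leftarrow$: Let $A=\bigcup_{i<\delta}A_i$ be such a union. By Lemma \ref{local}(2) there is $a\in N\geq A$ with $aA\ntoo eA$ for all $e\in A$. Let $g_i:N\to A_i$ be a retraction. By Lemma \ref{local}(1) there is a finite $b_i$ in $A$ with $ab_i\ntoo g_i(a)b_i$. Pass to a cofinal subsequence on which $b_j$ is in $A_i$ for $j<i$.
\end{proof}

\begin{theorem}\label{spectrum}
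Assume $\K$ is normal and $\lambda\geq\theta$. Then $\K$ is $\lambda$-stable if and only if $\lambda^{<\kappa}=\lambda$.
\end{theorem}
\begin{proof}
$\Leftarrow$: Let $|A|\leq\lambda$ and let $a$ be an element of an extension of $A$. Call $X\subseteq A$ a \emph{base} for $a$ if $aX\too a'X$ implies $aA\too a'A$, for all $a'$ in extensions of $A$.

Suppose that $a$ has no base of cardinality less than $\kappa$. Using Lemma \ref{local}(1), choose recursively elements $a_i$ and finite tuples $b_i$ in $A$, for $i<\kappa$, with $a(b_j)_{j<i}\too a_i(b_j)_{j<i}$ and $ab_i\ntoo a_ib_i$. Place $a$ and all the $a_i$ in one injective extension $N$ of $A$. The first relation is then witnessed by an endomorphism $g_i$ of $N$. This gives a forking sequence of length $\kappa$, contrary to Lemma \ref{fork}.

If $X$ is a base for both $a$ and $a'$ and $aX\equiv a'X$, then $aA\equiv a'A$. There are at most $\lambda^{<\kappa}$ choices of $X$ with $|X|<\kappa$, and at most $2^{|X|+\LS}\leq\lambda$ classes for each. So there are at most $\lambda$ types over $A$.

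$\Rightarrow$: Suppose $\lambda^{<\kappa}>\lambda$, and let $\delta$ be least with $\lambda^\delta>\lambda$. Then $\delta$ is regular, $\delta<\kappa$ and $\lambda^{<\delta}=\lambda$. Take a forking sequence of length $\delta$, and let $X$ be the set of functions $\delta\to\lambda$. For $\eta\in X$ define a homomorphism $k_\eta:N\to N^X$ by $k_\eta(x)(\eta)=x$, and $k_\eta(x)(\xi)=g_i(x)$ if $\xi$ first differs from $\eta$ at $i$.

The tuple $k_\eta(b_i)$ depends only on $\eta\restriction(i+1)$. So all these tuples lie in some $T\leq N^X$ with $|T|\leq\lambda$. Suppose that $k_\eta(a)$ and $k_{\eta'}(a)$ have the same type over $T$, where $\eta$ and $\eta'$ first differ at $i$. Then
\[ ab_i\too k_\eta(a)k_\eta(b_i)\too k_{\eta'}(a)k_\eta(b_i)\too g_i(a)b_i, \]
the last step being evaluation at $\eta$. This is a contradiction, so there are $\lambda^\delta>\lambda$ types over $T$.
\end{proof}

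In particular, a normal class is stable in $2^\theta$. So stability and normality are equivalent in the setting of this section.

\section{Superstability and noetherian categories}

From now on we assume only Hypothesis \ref{hyp}.

\subsection{Noetherian categories}

\begin{defin}
$\K$ is \emph{noetherian} if it has enough injectives and the union of every chain of injectives is injective.
\end{defin}

Directed unions of injectives are then injective as well \cite[1.7]{ar}. For the classes of \cite[2.1]{mr}, the definition agrees with the one by direct sums used there \cite[5.2]{mr}.

\begin{lemma}\label{small}
If $\K$ is noetherian, there is $\chi\geq2^{\LS}$ such that:
\begin{enumerate}
\item For $\lambda\geq\chi$, every model of cardinality at most $\lambda$ has an injective extension of cardinality at most $\lambda$.
\item Every $\chi^+$-injective model is injective.
\end{enumerate}
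\end{lemma}
\begin{proof}
(1) Choose $2^{\LS}=\chi_0<\chi_1<\cdots$ such that every model of cardinality at most $\chi_n$ has an injective extension of cardinality at most $\chi_{n+1}$. Let $\chi=\sup_n\chi_n$.

Given a continuous chain $(A_i)$, we can build a continuous chain $(N_i)$ of injectives with compatible embeddings $A_i\to N_i$. Take $N_{i+1}$ to be an injective extension of an amalgam of $N_i$ and $A_{i+1}$ over $A_i$. For $\lambda=\chi$, apply this to an $\omega$-chain with $|A_n|\leq\chi_n$, keeping $|N_n|\leq\chi_{n+1}$. For $\lambda>\chi$, apply it to a $\lambda$-chain with $|A_i|\leq\chi+|i|$, keeping $|N_i|\leq\chi+|i|$ by induction on $\lambda$.

(2) Let $E$ be $\chi^+$-injective and let $E_0\leq E$ with $|E_0|\leq\chi$. We build chains of submodels $E_n\leq E$ and of injectives $Q_n$, all of cardinality at most $\chi$. We also build increasing embeddings $j_n:E_n\to Q_n$ and increasing homomorphisms $\pi_n:Q_n\to E_{n+1}$ such that $\pi_nj_n$ is the inclusion. The first step uses (1) and $\chi^+$-injectivity.

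Given stage $n$, take an injective $Q\geq E_{n+1}$ with $|Q|\leq\chi$. Let $u:E_{n+1}\to Q_n$ extend $j_n$, and let $v:Q\to E$ extend the inclusion of $E_{n+1}$. Put $Q_{n+1}=Q_n\times Q$, with $Q_n$ embedded by $(\mathrm{id},\pi_n)$. Let $j_{n+1}(x)=(ux,x)$ and $\pi_{n+1}(x,y)=vy$, and let $E_{n+2}$ contain $v[Q]$.

Then $\bigcup_nE_n$ is a retract of $\bigcup_nQ_n$, so it is injective. Hence $E$ is a directed union of injectives.
\end{proof}

\begin{theorem}\label{easy}
If $\K$ is noetherian and $1$-normal, then it is superstable.
\end{theorem}
\begin{proof}
Let $\chi$ be as in Lemma \ref{small} and let $\lambda>\chi$.

\underline{Claim 1}: $\K$ is $\lambda$-stable.

It suffices to count types over an injective $A$ of cardinality $\lambda$. For $a$ in an extension of $A$, a retraction gives $e\in A$ with $aA\too eA$. By Lemma \ref{transfer}, the type of $a$ over $A$ is determined by $e$ and the class of $ae$. There are at most $\lambda\cdot2^{\LS}=\lambda$ possibilities.

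\underline{Claim 2}: Every $\lambda$-limit model $M=\bigcup_iM_i$ is saturated.

By Lemma \ref{small} and universality there are injectives $D_i$ with $M_i\leq D_i\leq M_{i+1}$. So $M$ is injective. Let $N\leq M$ with $|N|<\lambda$. A given type over $N$ is realized by some $a$ in an injective $Q\geq M$ of cardinality $\lambda$. A retraction $Q\to M$ sends $a$ to some $e\in D_i$, so $aN\too eN$. Composing with a retraction $M\to D_i$ gives a retraction $r:Q\to D_i$ with $r(a)=e$.

Apply Lemma \ref{copies} to $r$ with $\nu=\lambda$. The resulting $P$ is injective. Since $M_{i+2}$ is universal over $D_i$, we may assume that $D_i\leq P\leq M$. Let $\rho:M\to P$ be a retraction. As $|N|<\lambda$, some $s_\alpha$ fixes $\rho[N]$ pointwise. Put $a'=k_\alpha(a)\in M$, so that $a'e\equiv ae$.

The maps $s_\alpha\rho$, $\rho$ and the identity send $a'N$ to $e\,\rho(N)$, $a'\rho(N)$ and $a'N$ respectively. So $a'N\too eN$ by \eqref{R}. Lemma \ref{transfer} now gives $a'N\equiv aN$, and $a'$ realizes the given type.

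The two claims and Fact \ref{std} prove the theorem.
\end{proof}

\subsection{Main equivalence}
For the converse we must produce injective models. We start with an approximation to the chain condition.

\begin{lemma}\label{chains}
Assume $\K$ is superstable. For all large limit cardinals $\lambda$:
\begin{enumerate}
\item Every $\lambda$-limit model is $\lambda$-injective.
\item The union of every chain of $\lambda$-injective models is $\lambda$-injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu_0\geq\LS$ be such that limit models exist and are unique from $\mu_0$ on. Let $\lambda>\mu_0$ be a limit cardinal.

(1) For $\mu_0\leq\mu<\lambda$, a $\lambda$-limit model is isomorphic to a $(\lambda,\mu^+)$-limit model, so it is $\mu^+$-injective.

(2) Let $A=\bigcup_{i<\delta}A_i$ be such a union, with $\delta$ regular. Let $g:B_0\to A$ be a homomorphism, where $B_0\leq B_1$, $|B_1|\leq\mu$ and $\mu_0\leq\mu<\lambda$. If $\delta>\mu$, then $g$ maps into some $A_i$ and we are done. Otherwise choose a continuous chain of models $A'_i\leq A_i$ of cardinality at most $\mu$ whose union contains $g[B_0]$. Put $\nu=\mu^+<\lambda$.

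We build a continuous chain $(M_i)_{i<\delta}$ of models of cardinality $\nu$, with $M_{i+1}$ universal over $M_i$. We also build increasing embeddings $j_i:A_i'\to M_i$ and increasing homomorphisms $\rho_i:M_i\to A_i$ such that $\rho_ij_i$ is the inclusion. Start with any $M_0\geq A'_0$ of cardinality $\nu$, using the $\lambda$-injectivity of $A_0$. Take unions at limits.

Given stage $i$, choose $C\leq A_{i+1}$ of cardinality at most $\nu$ containing $A'_{i+1}\cup\rho_i[M_i]$. Extend $j_i$ to a homomorphism $u:A'_{i+1}\to M'$, where $M'\geq M_i$ and $|M'|=\nu$. Regard $M_i$ as a submodel of $M'\times C$ through $x\mapsto(x,\rho_ix)$, and put $j_{i+1}(x)=(ux,x)$. This is an embedding that extends $j_i$. Let $M_{i+1}$ be universal over $M'\times C$. As $A_{i+1}$ is $\lambda$-injective, the projection $M'\times C\to C$ extends to $\rho_{i+1}:M_{i+1}\to A_{i+1}$.

Let $M,j,\rho$ be the unions. Then $M$ is a $(\nu,\delta)$-limit model. By superstability it is isomorphic to a $(\nu,\nu)$-limit model, so it is $\nu$-injective. Hence $jg$ extends to $h:B_1\to M$, and $\rho h$ extends $g$.
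\end{proof}

Without infinite powers we do not have Lemma \ref{local}. The following special case of it can be recovered by counting types.

\begin{lemma}\label{omega}
Assume $\K$ is $1$-normal and $\lambda$-stable, where $\lambda^{\aleph_0}>\lambda$. Let $S=\bigcup_{n<\omega}S_n$ be the union of a chain, with $|S|\leq\lambda$. Let $a\in N\geq S$ and $e\in S$. If $aS_n\too eS_n$ for all $n$, then $aS\too eS$.
\end{lemma}
\begin{proof}
We may assume $|N|\leq\lambda$. Choose $Q\geq N$ with $|Q|\leq\lambda$ and homomorphisms $h_n:N\to Q$ that fix $S_n$ pointwise and send $a$ to $e$. Let $X$ be the set of functions $\omega\to\lambda$, and let $\B$ be generated by the cones $\{\xi\in X:\sigma\subseteq\xi\}$ for $\sigma\in\lambda^{<\omega}$. The model $T=Q[\B]$ has cardinality at most $\lambda$. Let $T'$ be universal over $T$ of cardinality $\lambda$.

For $\eta\in X$ and $s\in S$, put $k_\eta(s)(\eta)=s$, and $k_\eta(s)(\xi)=h_n(s)$ if $\xi$ first differs from $\eta$ at $n$. If $s\in S_m$, then $k_\eta(s)$ is constant on the cone of $\eta\restriction m$, and it is constant on the difference of the cones of $\eta\restriction n$ and $\eta\restriction(n+1)$ for each $n<m$. So $k_\eta$ is a homomorphism $S\to T$. By transferability and universality it extends to a homomorphism $N\to T'$. Let $c_\eta$ be the image of $a$.

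Since $\lambda^{\aleph_0}>\lambda$, there are $\eta\neq\eta'$ with $c_\eta=c_{\eta'}$. Let $n$ be the first place where they differ. Extend evaluation at $\eta$ to a homomorphism $T'\to Q'\geq Q$, and let $c$ be the image of $c_\eta$. Composing with the extensions of $k_{\eta'}$ and $k_\eta$ gives
\[ aS\too c\,h_n(S) \qquad\text{and}\qquad aS\too cS. \]
Also $aS\too e\,h_n(S)$, by $h_n$. So $aS\too eS$ by \eqref{R}.
\end{proof}

\begin{theorem}\label{hard}
If $\K$ is superstable, then it is normal and noetherian.
\end{theorem}
\begin{proof}
$\K$ is normal by Lemma \ref{order}. By Lemma \ref{chains}(2), the union of a chain of injectives is $\lambda$-injective for arbitrarily large $\lambda$, so it is injective. It remains to find enough injectives. Let $\lambda$ be a large cardinal of cofinality $\omega$. We show that every $\lambda$-limit model is injective.

\underline{Claim 1}: If $P$ is $\lambda$-injective of cardinality $\lambda$ and $a$ is an element of an extension of $P$, then $aP\too eP$ for some $e\in P$.

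Write $P$ as the union of a chain of models $S_n$ with $|S_n|<\lambda$. By $\lambda$-injectivity there are $e_n\in P$ with $aS_n\too e_nS_n$. For the same reason there is $e\in P$ with $a(e_n)_{n<\omega}\too e(e_n)_{n<\omega}$. Lemma \ref{transfer} gives $aS_n\too eS_n$ for all $n$. Now apply Lemma \ref{omega}.

\underline{Claim 2}: Such a model $P$ has a $\lambda$-injective extension of cardinality $\lambda$ that retracts onto $P$ and realizes all types over $P$.

Let $Q$ be a $\lambda$-limit model over $P$, and embed $P$ diagonally in $P\times Q$. This product is $\lambda$-injective by Lemma \ref{chains}(1), and the first projection is a retraction onto $P$. Every type over $P$ is realized by some $a\in Q$. Take $e$ as in Claim 1 and put $a'=(e,a)\in P\times Q$. The second projection gives $a'P\too aP$.

Choose $Q_0\leq Q$ containing $a$ and $e$ with $|Q_0|<\lambda$. Since $ae\too ee$, Lemma \ref{basic}(2) gives $h:Q_0\to P$ with $h(a)=h(e)=e$. The map $x\mapsto(hx,x)$ shows that $ae\too a'e$. By Lemma \ref{transfer}, applied in an amalgam of $Q$ and $P\times Q$ over $P$, we get $aP\too a'P$. So $a'$ realizes the type of $a$ over $P$, and the claim is proved.

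Let $P_0$ be a $\lambda$-limit model. Build a continuous chain $(P_\alpha)_{\alpha\leq\lambda}$ of $\lambda$-injective models of cardinality $\lambda$, using Claim 2 at successors and Lemma \ref{chains}(2) at limits. Composing the retractions at successors and taking unions at limits gives a retraction $P_\lambda\to P_0$. By Fact \ref{std}(1), $P_\lambda$ is universal over $P_0$. So $P_0$ is a retract of each of its extensions of cardinality $\lambda$, and it is injective by Lemma \ref{basic}(3).
\end{proof}

The chain condition also follows from stability on a tail.

\begin{lemma}\label{tail}
If $\K$ is $\lambda$-stable for all large $\lambda$, then unions of chains of injectives are injective.
\end{lemma}
\begin{proof}
$\K$ is normal by Lemma \ref{order}. Let $A=\bigcup_{i<\delta}A_i$ be a counterexample of least length. Then $\delta$ is regular, and we may assume that the chain is continuous. We show that every $B\geq A$ retracts onto $A$, which contradicts Lemma \ref{basic}(3).

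Put $\mu=|B|+\delta+\LS$. Choose a strong limit cardinal $\lambda>\mu$ of cofinality $\delta$ in which $\K$ is stable, and a $(\lambda,\mu^+)$-limit model $M\geq A_0$. It suffices to find an embedding $j:A\to M$ and a homomorphism $\rho:M\to A$ with $\rho j=\mathrm{id}$. Indeed, $M$ is $\mu^+$-injective, so $j$ extends to $B$, and we compose with $\rho$.

Write $M=\bigcup_{i<\delta}X_i$ with $|X_i|<\lambda$. We build a continuous chain of models $C_i\leq M$ with $|C_i|<\lambda$ and $X_i\subseteq C_{i+1}$, together with increasing embeddings $j_i:A_i\to C_i$ and increasing homomorphisms $\rho_i:C_i\to A_i$ satisfying $\rho_ij_i=\mathrm{id}$. Start with $C_0=A_0$ and take unions at limits.

Given stage $i$, identify $A_i$ with its image in $M$. Let $r:A_{i+1}\to A_i$ be a retraction. Let $a$ enumerate $A_{i+1}$, let $c$ enumerate $C_i$, and put $e=r(a)$. Apply Lemma \ref{copies} to $r$ with $\nu=(2^{|C_i|+\mu})^+<\lambda$. Since $A_i$ lies in a member of the chain that defines $M$, we may assume that $A_i\leq P\leq M$. Put $a_\alpha=k_\alpha(a)$. By the choice of $\nu$, there are $\alpha\neq\beta$ with $a_\alpha c\equiv a_\beta c$.

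Extend $s_\beta$ to a homomorphism $s$ from $M$ to an extension of $M$. Then $a_\alpha c\too a_\beta c\too e\,s(c)$ and $a_\alpha c\too a_\alpha s(c)$. So \eqref{R} gives $a_\alpha c\too ec$.

Next let $g:M\to A_{i+1}$ extend $k_\alpha^{-1}$. Both $g$ and $\rho_i$ fix $e$, so
\[ a_\alpha c\too a\,g(c),\qquad a_\alpha c\too e\,g(c),\qquad a_\alpha c\too e\,\rho_i(c). \]
By \eqref{R}, $a_\alpha c\too a\,\rho_i(c)$. As $A_{i+1}$ is injective, some homomorphism $M\to A_{i+1}$ extends both $k_\alpha^{-1}$ and $\rho_i$. Put $j_{i+1}=k_\alpha$. Choose $C_{i+1}$ containing $C_i\cup X_i\cup k_\alpha[A_{i+1}]$, and let $\rho_{i+1}$ be the restriction of that homomorphism. The unions of the $j_i$ and of the $\rho_i$ are as required.
\end{proof}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. The following are equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ is noetherian and $\lambda$-stable for arbitrarily large $\lambda$.
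\item $\K$ is noetherian and normal.
\item $\K$ has enough injectives and is $\lambda$-stable for all large $\lambda$.
\end{enumerate}
If they hold, then $\K$ satisfies a Baer-like criterion.
\end{theorem}
\begin{proof}
By Theorem \ref{hard}, (1) implies the other three conditions. Lemma \ref{tail} shows that (4) implies (2). Each of (2) and (3) implies that $\K$ is $1$-normal, the former by Lemma \ref{order}. So each implies (1) by Theorem \ref{easy}. The last assertion is Lemma \ref{small}(2).
\end{proof}

\subsection{Characterizing categories via superstability}
Theorem \ref{main} applies directly to Example \ref{ex}(2).

\begin{cor}
A locally finitely presentable category with its pure monomorphisms is superstable if and only if all of the following hold:
\begin{enumerate}
\item It has enough pure injectives.
\item Unions of pure chains of pure injectives are pure injective.
\item Every pure injective $E$ has a Mal'cev operation $E^3\to E$ that is a morphism.
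\end{enumerate}
\end{cor}

Classes of modules are normal, so we recover \cite[5.11]{mr} and the theorem of \cite[\S5.5]{mr}. Normality is also redundant for most classical varieties, for a different reason.

Recall that a variety is \emph{abelian} if $t(a,b)=t(a',b)$ implies $t(a,b')=t(a',b')$, for every term $t$ and all finite tuples in each of its algebras. It is a \emph{Taylor variety} if it satisfies a nontrivial idempotent Mal'cev condition. Varieties of groups, rings, lattices and semilattices are Taylor. Kearnes and Szendrei \cite{ks} proved that an abelian algebra in a Taylor variety is \emph{quasi-affine}: it is a subalgebra of an algebra whose operations are affine maps of a module.

\begin{theorem}
Let $\V$ be a variety with transferability, ordered by the subalgebra relation.
\begin{enumerate}
\item If $\V$ satisfies a Baer-like criterion, then it is abelian.
\item Suppose $\V$ is a Taylor variety. Then it satisfies a Baer-like criterion if and only if it is abelian, if and only if it is stable. It is noetherian if and only if it is superstable.
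\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $t(a,b)=t(a',b)$ and $t(a,b')\neq t(a',b')$ in an algebra $E$, which we may take to be injective. For a large regular $\delta$, the algebra $E^{(\delta)}$ is $\delta$-injective, hence injective. Let $\rho:E^\delta\to E^{(\delta)}$ be a retraction.

Let $x$ have value $a$ at even ordinals and $a'$ at odd ones. Let $y_i$ have value $b'$ at $i$ and $b$ elsewhere. Both $y_i$ and $t(x,y_i)$ are eventually constant, so $t(\rho x,y_i)=t(x,y_i)$. At coordinate $i$ this reads $t((\rho x)(i),b')=t(x(i),b')$. As $i$ varies, the left side is eventually constant and the right side is not.

(2) Suppose $\V$ is abelian, and view $N\in\V$ inside a module as above. The map $(x,y,z)\mapsto x-y+z$ on $N^3$ preserves the operations, and it sends the triples $(u,v,v)$ and $(v,v,u)$ to $u$. So it maps the subalgebra generated by these triples into $N$. By transferability, $\V$ is normal.

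By Theorems \ref{baer} and \ref{spectrum}, normality is equivalent to stability and implies a Baer-like criterion. With (1), this proves the first assertion. If $\V$ is noetherian, it satisfies a Baer-like criterion by Lemma \ref{small}, so it is normal. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Limits of the framework}
We end by showing that the hypotheses are needed.

\begin{example}[Normality]\label{apex}
Let $\K$ be the class of reflexive symmetric graphs with a constant $\infty$ adjacent to every vertex, ordered by induced substructure. It is a universal Horn class. Every model is injective, because a homomorphism can be extended by sending all new vertices to $\infty$. So $\K$ satisfies Hypothesis \ref{hyp} and is noetherian. But a new vertex can be adjacent to an arbitrary set of old vertices containing $\infty$, so $\K$ is stable in no cardinal.
\end{example}

\begin{example}[Products]\label{noprod}
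Take a constant $\infty$ and binary relations $R_n$ for $n<\omega$. Require that each $R_n$ relates $\infty$ to everything in both directions, and that on the other elements the $R_n$ are equivalence relations with $R_{n+1}\subseteq R_n$. Order these structures by induced substructure. As before, every model is injective, so this AEC is noetherian and has transferability. It also has amalgamation.

Over a model of cardinality $\lambda$, the type of a new element is determined by which existing $R_n$-classes contain it. There are at most $\lambda^{\aleph_0}$ such types, and the bound is attained when the classes form the tree $\lambda^{<\omega}$. So the class is $\lambda$-stable exactly when $\lambda^{\aleph_0}=\lambda$. It satisfies condition (2) of Theorem \ref{main} but is not superstable.
\end{example}

We obtained enough injectives in two situations: for stable classes with arbitrary powers, and for superstable classes with finite products. We have not been able to prove the common generalization.

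\begin{question}\label{q}
Does every normal AEC that satisfies Hypothesis \ref{hyp} have enough injectives and satisfy a Baer-like criterion?
\end{question}

\end{document}
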